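\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\partial}
\newcommand{\indx}{\operatorname{ind}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Adjunction inequality via the unit tangent bundle]
{Mikhalkin's adjunction inequality\\ via the unit tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real plane curve that divides its complexification carries a natural
orientation. Since the work of Rokhlin \cite{R}, these orientations have been
a main source of restrictions in Hilbert's 16th problem (see \cite{DK}).
Mikhalkin \cite{M} found such a restriction for a pair of curves. He closes up
halves of the two curves to a singular surface, finds by a study of framed
links how it can be perturbed at the real intersection points, and applies an
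adjunction inequality extracted from the proof of the Thom conjecture \cite{KM}.

We give a simpler proof. In the unit tangent bundle of $\R P^2$ a real
intersection point becomes an ordinary crossing of a link diagram, and the two
smoothings allowed by the theorem correspond to the two arcs of a circle.
No singular surface has to be analysed. The Thom conjecture remains an input,
but only for multiples of the line class in a blown-up plane. For the
applications in \cite{M}, including the one in degree 7, we replace it by an
elementary theorem of Krushkal \cite{K}. The statement printed in \cite{M}
needs two corrections, and we show that both are unavoidable.
\end{abstract}
\maketitle

\section{Statement of the theorem}

Let $A$ and $B$ be non-singular real plane curves of degrees $m\ge n\ge1$,
where $m+n$ is even, and let $\C A$ be transverse to $\C B$. Assume that both
curves are {\em of type I}. This means that $\R A$ cuts $\C A$ into two
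connected compact surfaces $A_\pm$, exchanged by complex conjugation, and
that $\R B$ cuts $\C B$ into $B_\pm$. Orient $\R A$ as $\dd A_+$ and $\R B$
as $\dd B_+$. We call the points of $\R A\cap\R B$ {\em crossings} and write
$d$ for their number.

Smooth every crossing in the way that respects the orientations. As $m+n$ is
even, the result $C$ is a disjoint union of oriented ovals. Each crossing has
been replaced by two arcs. Mark each of these arcs with a cusp, so that either
both cusps point towards the crossing or both point away from it. The choice
is made separately at each crossing. The cusps are used only to define $\chi'$
below; otherwise we treat $C$ as a smooth curve.

The function $|\indx|$ on $\R P^2-C$ (cf.\ \cite{V}) vanishes outside all the
ovals. Inside an outermost oval it is the absolute value of the winding number
of the part of $C$ that lies in the closed disk bounded by this oval.
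For $s\ge1$ let $G_s$ be the closure of $\{|\indx|\ge s\}$. The integral of
$|\indx|$ against the Euler characteristic is
$$\int\limits_{\R P^2}|\indx|\,d\chi=\sum_{s\ge1}\chi(G_s).$$
For a component $G$ of $G_s$, let $c_{\rm out}$ and $c_{\rm in}$ count the
cusps on $\dd G$ that point out of $G$ and into $G$. Put
$$\chi'(G)=\chi(G)-\frac{c_{\rm out}-c_{\rm in}}2,\qquad
\Xi=\sum_{s\ge2}(s-1)\sum_{G}\max\{0,-\chi'(G)\},$$
where the inner sum runs over the components of $G_s$.

\begin{thm}[Mikhalkin]
If $m>n$ and $(m,n)\ne(4,2)$, then for all choices of the halves and of the
cusps
\begin{equation}\label{main}
\int\limits_{\R P^2}|\indx|\,d\chi\le\frac{(m+n)^2}{4}-3n+d+2\Xi .
\end{equation}
In the remaining degrees \eqref{main} holds unless the surface $F$ of
Section 2 has a spherical component, and it always holds with $4$ added to the
right-hand side.
\end{thm}

\begin{rmk}
The arXiv text of \cite{M} states the inequality for all $m\ge n$, and with
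$\Xi$ in place of $2\Xi$, although the computation there ends with $2\Xi$.
That statement is false on both counts. Section 4 shows that \eqref{main} fails
in every pair of degrees excluded above, and that the coefficient $2$ cannot be
replaced by any smaller number. The applications in \cite{M} are not affected.
\end{rmk}

\begin{rmk}
The plan of applying a genus bound to $A_+\cup B_-\cup\bigcup G_s$, with the
$G_s$ pushed off $\R P^2$ along vector fields, is Mikhalkin's. It builds on
\cite{R} and is also followed in \cite[\S4.4]{DK}. Lifting plane curves to
their tangent directions is a familiar device, see for instance \cite{AC},
and so is the removal of double points used below, see \cite{FS}, \cite{M}.

The simplification comes from removing the crossings {\em before} the sheets
$G_s$ are attached. The sheets then have disjoint smooth boundaries, so the
question of which framings unlink them at a crossing, decided in \cite{M} from
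pictures, does not arise. Moreover we blow up only the negative double points.
This keeps the homology class a multiple of a line, so we need neither the
canonical class of the blow-up nor a hypothesis on self-intersection.
\end{rmk}

\section{Proof of Theorem 1}

We quote the Thom conjecture in the following form.
\begin{quote}\em
A closed connected oriented surface that is smoothly embedded in
$\C P^2\#\overline{\C P}{}^2\#\dots\#\overline{\C P}{}^2$ and represents
$j[\C P^1]$, $j>0$, has Euler characteristic at most $3j-j^2$.
\end{quote}
This is \cite[Theorem 1.1]{MST} for a smooth plane curve of degree $j$ in a
blow-up of the plane. It is a special case of the inequality that \cite{M}
takes from \cite{KM}.

Let $S$ be a closed connected oriented surface of degree $j\ne0$ immersed in
$\C P^2$ with transverse double points, of which $p$ are positive. Replace the
two disks at each positive double point by an annulus, which lowers $\chi$ by
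2. Blow up each negative one. Its two branches meet the exceptional sphere with
opposite signs, so the resulting embedded surface still represents
$j[\C P^1]$. Hence
\begin{equation}\label{thom}
\chi(S)\le3|j|-j^2+2p .
\end{equation}

Give $A_+$ its complex orientation and $B_-$ the opposite of its complex
orientation. Their oriented boundaries are then $\R A$ and $\R B$, and all
their non-real intersection points are negative. We shall construct a closed
surface $F$ that agrees with $A_+\cup B_-$ outside a thin tubular neighborhood
$U$ of $\R P^2$.

Identify $U$ with the unit disk bundle of $T\R P^2$, for a suitably scaled
metric, by the map $\xi\mapsto\exp(i\xi)$. Here we use a connection on $\C P^2$
for which $\C A$ and $\C B$ are totally geodesic. (To get one, patch the flat
connections of charts in which both curves are linear.) Then $A_+$ meets the
unit tangent bundle $\dd U$ in the vectors pointing along $\R A$, and $B_-$
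meets it in the vectors tangent to $\R B$ and pointing against its orientation.
These vectors form an oriented link $\Lambda\subset\dd U$ that projects onto
the oriented curve $\R A\cup\R B$.

{\em Bands.}
We may assume that a small disk $D$ around a crossing is Euclidean and that
the two branches are perpendicular diameters of $D$. In $D\times S^1$ the link
$\Lambda$ consists of these diameters, placed at two different points of
$S^1$. The two points divide $S^1$ into arcs of lengths $\pi/2$ and $3\pi/2$.
Let $J$ be the short arc if the cusps point towards the crossing, and the long
arc otherwise. In the cylinder $D\times J$ we see an ordinary crossing of a
link diagram. Perform its oriented smoothing by the usual half-twisted band.

Together these $d$ band moves give an embedded oriented cobordism in
$\{\frac12\le|\xi|\le1\}$ with Euler characteristic $-d$. Its inner end
projects diffeomorphically onto $C$, so it is the graph of $w/2$ for a unit
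vector field $w$ along $C$. Outside the disks $D$ the field $w$ is tangent to
$C$, and along each arc of $C\cap D$ it turns through $J$.

Let $G$ be a component of $G_s$. Along an arc of $\dd G\cap D$ the tangent of
$\dd G$ turns by $\theta=\pi/2$ if the corner is convex for $G$, and by
$\theta=-\pi/2$ if it is concave. The field $w$ agrees with this tangent at one
end of the arc and is opposite to it at the other. So $w$ turns by $-\theta$ if
$J$ is short and by $3\theta$ if $J$ is long. A cusp directed towards the
crossing points out of $G$ exactly when the corner is convex. In all four
cases, therefore, $w$ turns relative to the tangent by $-\pi$ at an outward
cusp and by $\pi$ at an inward one. By the Poincar\'e--Hopf theorem, every
extension of $w$ over $G$ has total index $\chi'(G)$.

{\em Caps.}
Extend $w|_{\dd G_s}$ to a vector field $v_s$ on $G_s$ that has exactly
$|\chi'(G)|$ zeros on each component $G$, all non-degenerate and with the sign
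of $\chi'(G)$ as index. Choose the zeros of different fields $v_s$ distinct.
Take $0<\epsilon_1\ll\epsilon_2\ll\dots\ll1$ and let
$$L_s=\{\epsilon_sv_s(x):x\in G_s\}\ \cup\
\{rw(x):x\in\dd G_s,\ \epsilon_s\le r\le\tfrac12\},$$
with the corner rounded. The winding number has constant sign on each component
of $G_1$. So $G_1$ has an orientation whose restriction to every $G_s$ induces
on $\dd G_s$ the orientation of $C$. Since $C$ is the disjoint union of the
curves $\dd G_s$, the caps $L_s$, all taken with the reversed orientation,
complete our surface to a closed oriented surface $F$.

Each cap is embedded. Let $t<s$. The radial part of $L_t$ lies over $\dd G_t$,
which misses $G_s$. The vectors in the radial part of $L_s$ are longer than all
the vectors $\epsilon_tv_t(x)$. Hence $L_t$ meets $L_s$ only over the zeros of
$v_s-(\epsilon_t/\epsilon_s)v_t$. There is one such zero near each zero of
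$v_s$, non-degenerate and of the same index, and there are no others.
In particular no three caps meet. The sign of an intersection point is
opposite to the index of the zero, because the basis $(e_1,e_2,ie_1,ie_2)$ of
$\C^2$ is negatively oriented. Thus each zero of $v_s$ of index $-1$ accounts
for $s-1$ positive double points, and $F$ has exactly $\Xi$ positive double
points.

{\em The count.}
Put $k=(m-n)/2$. By construction
$$\chi(F)=\frac{3m-m^2}2+\frac{3n-n^2}2-d+\int\limits_{\R P^2}|\indx|\,d\chi,$$
so \eqref{main} is equivalent to
\begin{equation}\label{goal}
\chi(F)\le3k-k^2+2\Xi .
\end{equation}
The conic $x_0^2+x_1^2+x_2^2=0$ misses $U$. By symmetry its intersection
numbers with $A_+$ and with our oriented $B_-$ are $m$ and $-n$. Every
component of $F$ contains $A_+-U$ or $B_--U$. So either $F$ is connected and
has degree $k$, or $m$ and $n$ are even and $F$ has two components, of degrees
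$m/2$ and $-n/2$.

Suppose that $m>n$ and $(m,n)\ne(4,2)$. In the first case \eqref{goal} is
\eqref{thom}. In the second case $m\ge6$, and the sum of the inequalities
\eqref{thom} for the two components gives
$$\chi(F)\le3k-k^2+2\Xi-\frac{n(m-6)}2,$$
which implies \eqref{goal}. In the remaining degrees $k$ is $0$ or $1$, so the
right-hand side of \eqref{goal} is non-negative. We always have $\chi(F)\le4$,
and $\chi(F)\le0$ if no component is a sphere. \qed

\section{Applications}

Gauge theory entered the proof only through \eqref{thom}. I do not know how to
avoid it for all $B$, but one can do so in the cases applied in \cite{M}.
Krushkal \cite[Theorem 1.3(a)]{K} proves the following by cutting and pasting
surfaces in 3-space.
\begin{quote}\em
Let a knot have a diagram with writhe $W$ and with $R$ Seifert circles. If it
bounds a connected oriented surface of genus $g$, generically immersed in the
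$4$-ball with $p$ positive double points, then $2g+2p\ge W-R+1$.
\end{quote}

\begin{prop}\label{elem}
Let $m>n$. Suppose that $|\indx|$ vanishes at a point $x\notin\R A\cup\R B$,
and that every real line through $x$ meets $\C B$ only in real points.
Then \eqref{main} follows from Krushkal's theorem.
\end{prop}

\begin{proof}
The real lines divide the pencil of complex lines through $x$ into two open
hemispheres. Projection from $x$ maps the connected set $B_--\R B$ into one of
them. Choose a line $\ell$ in the other one, transverse to $\C A$. It misses
$B_-$, and its only real point is $x$. If $U$ and the disks $D$ are small,
$\ell$ meets $F$ only in $A_+-U$. Hence $F$ has no component of negative
degree. It is therefore connected, and it meets $\ell$ in $k$ positive points.

Delete a tubular neighborhood of $\ell$. What remains of $F$ is a connected
surface in the 4-ball, bounded by the closure of the braid
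$(\sigma_1\cdots\sigma_{k-1})^k$. Attach $k-1$ bands to turn the boundary into
the closure of $(\sigma_1\cdots\sigma_{k-1})^{k+1}$, which is a knot. Now
$W=k^2-1$, $R=k$, $p=\Xi$ and $2g=2k-\chi(F)$, so Krushkal's inequality is
\eqref{goal}.
\end{proof}

\begin{cor}
Propositions 1 and 2 of \cite{M}, and with them the restrictions found there in
degrees $7$ and $8$, can be proved without gauge theory.
\end{cor}

\begin{proof}
Both are deduced in \cite{M} from \eqref{main} with $\Xi=0$. In the first, $B$
is a line, and any point of index $0$ off the curves serves as $x$. In the
second, $B$ is an ellipse and $|\indx|=0$ just inside it. Take $x$ there.
\end{proof}

\section{Examples}

This section justifies Remark 1. It is not used in the proof of Theorem 1.

\begin{prop}
If $m=n$ or $(m,n)=(4,2)$, then \eqref{main} fails for some curves $A$ and $B$
of degrees $m$ and $n$.
\end{prop}

\begin{proof}
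For a quartic with four ovals and a small conic outside them, \eqref{main}
reads $5\le3$. For two lines it reads $1\le-1$.

For general $m=n$, take a real rational curve of degree $m$ whose
$(m-1)(m-2)/2$ nodes are all isolated real points (see \cite{KO}), and its image
under a generic projective transformation close to the identity. By Brusotti's
theorem we can turn all the nodes into very small ovals. The two new curves
have the maximal number of components, so they are of type I. Orient their long
components in opposite directions. Then $G_2$ is empty, and $G_1$ consists of
$(m-1)(m-2)$ small disks together with $d$ thin disks, or with one thin annulus
if $d=0$. The left-hand side of \eqref{main} is $m^2-3m+2+d$, while the
right-hand side is $m^2-3m+d$.
\end{proof}

\begin{prop}
For every $c<2$, inequality \eqref{main} with $c\,\Xi$ in place of $2\Xi$ fails
for $n=2$ and all large even $m$.
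\end{prop}

\begin{proof}
We use Viro's patchworking (see \cite{IV}, \cite[\S3]{BIMS}). The local
modification below is in essence the one in Itenberg's counterexamples to the
Ragsdale conjecture \cite{IV}.

In the Newton triangle of degree $m=2l$, put the sign $-$ at the lattice points
with both coordinates even and $+$ at the others. Any primitive convex
triangulation then gives a Harnack curve. It has $P=3l(l-1)/2$ empty outer
ovals and one more oval, which encloses $N=(l-1)(l-2)/2$ empty ovals lying in
the positive quadrant.

Choose $r$ points with odd coordinates, at distance at least $10$ from each
other and from the sides, with $r$ of order $l^2$. In coordinates centered at
each of them, consider the rhombus with vertices $(\pm2,0)$, $(0,\pm3)$.
Reassign its signs: put $-$ at $(\pm1,0)$, $(0,0)$, $(0,\pm2)$ and $+$ at its
other lattice points. The rhombi are cells of the Delaunay subdivision, for the
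form $9x^2+4y^2$, of their vertices and the corners of the triangle. Make star
subdivisions at the points $(0,3)$, then at the points $(\pm1,0)$, then at all
other lattice points. This gives a primitive convex triangulation, and hence a
curve $A$.

Compare $A$ with the Harnack curve. In the positive quadrant each rhombus
replaces four inner ovals by a {\em triple}, that is, an oval enclosing two
empty ones. In the other three quadrants it changes the number of outer ovals
by $-3$, $+5$ and $-3$. The twisted edges, in the sense of \cite[\S3]{BIMS},
are the eight edges of each rhombus that join $(0,\pm3)$ to $(\pm1,0)$ and
$(\pm2,0)$. Every lattice point lies on an even number of them, so $A$ is of
type I by Haas's criterion (ibid.).

Rokhlin's formula \cite{R}, \cite{V} says that $\int|\indx|^2d\chi=l^2$ for the
curve $\R A$ alone. An outermost oval contributes $1$ to this integral, each of
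the $N-4r$ remaining empty inner ovals at least $-1$, and each triple at least
$-3$. These lower bounds add up to $(P-r+1)-(N-4r)-3r=l^2$, so all of them are
attained. It follows that $G_2$ consists of the $r$ pairs of pants bounded by
the triples, that $G_3$ is empty, and that $\int|\indx|\,d\chi=l^2+2r$.

Let $B$ be a small conic outside all ovals of $A$. Then $d=0$ and $\Xi=r$, and
the inequality in question reads $l^2+2r+1\le(l+1)^2-6+cr$. This is
$(2-c)r\le2l-6$, which is false for large $l$.
\end{proof}

\end{document}
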